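\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Str}{\{0,1\}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KC}{\mathrm{C}}
\newcommand{\KP}{\mathrm{K}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\ES}{\mathrm{EXPSPACE}}
\newcommand{\PG}{\mathrm{PolyGuess}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{Exact limits on the computational power of $\KC$-random strings}
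\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_{\KC_U}$ be the set of strings that are incompressible for plain Kolmogorov complexity with decompressor $U$. We determine which languages lie in $\PP^{R_{\KC_U}}$ for every universal $U$. They are exactly the languages whose part of length at most $n$ can be guessed by an algorithm in $\poly(n)$ attempts. This class contains all decidable languages and some undecidable ones, which refutes a conjecture of Allender, Friedman and Gasarch. For the Halting Problem we prove matching bounds. For every $U$ it reduces to $R_{\KC_U}$ in time $2^{O(n)}$, and by a truth-table reduction with queries of length $O(2^n)$. For some $U$, queries of length $o(2^n)$ do not suffice. The last statement strengthens a recent theorem of Milovanov, which excludes polynomial time.
\end{abstract}
\tableofcontents
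\newpage

\section{Introduction}

The plain Kolmogorov complexity $\KC_U(x)$ of a string $x$ is the length of its shortest description for a universal decompressor $U$. Replacing $U$ by another universal decompressor changes this function by a bounded amount (see Section~\ref{sec:def} and the book~\cite{suv}). Such a change can nevertheless have a large effect on the set of random strings
\[ R_{\KC_U}=\{x\in\Str : \KC_U(x)\ge |x|\}. \]
To measure the power that comes from randomness itself, one therefore asks what can be computed efficiently with the oracle $R_{\KC_U}$ for \emph{all} universal $U$.

Lower bounds on this power were proved in~\cite{abkmr,abk,sh}. In particular, $\PP^{R_{\KC_U}}$ always contains $\PS$, and even $\mathrm{EXP}^{\NP}$. Upper bounds are known for prefix complexity $\KP$, where~\cite{afg,cdelm} give
\[ \bigcap_U \PP^{R_{\KP_U}}\subseteq\bigcap_U \NP^{R_{\KP_U}}\subseteq \ES . \]
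Allender, Friedman and Gasarch~\cite{afg} conjectured that their upper bounds carry over to plain complexity: a decidable language that lies in $\NP^{R_{\KC_U}}$ for all $U$ should be in $\ES$, and one that is polynomial-time truth-table reducible to all $R_{\KC_U}$ should be in $\PS$.

The first limitation for plain complexity was found by Milovanov~\cite{m26}, in answer to a question of Allender~\cite{ea}. Write $H$ for the Halting Problem and put
\[ F_{\KC_U}=\{\langle x,k\rangle : \KC_U(x)\le k\}. \]
He constructed a universal $U$ with $H\notin\PP^{F_{\KC_U}}$, and hence $H\notin\PP^{R_{\KC_U}}$. This leaves open whether $\bigcap_U\PP^{R_{\KC_U}}$ contains any undecidable language, and how much time $H$ really needs. We address both questions.

\begin{definition}
A language $L$ is \emph{$g$-guessable} if there is an algorithm that, on input $n$, prints a nonempty sequence of at most $g(n)$ subsets of $\{0,1\}^{\le n}$, the last of which is $L\cap\{0,1\}^{\le n}$. The algorithm has no time bound and need not halt. We write $\PG$ for the class of languages that are $g$-guessable for some polynomial $g$.
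\end{definition}

One guess is enough for a decidable language. Every sparse computably enumerable (c.e.) set is also in $\PG$, while $H$ is not.

A truth-table reduction has \emph{query length} $\ell(n)$ if, on inputs of length at most $n$, it asks only about strings of length at most $\ell(n)$. Its running time and its number of queries are unrestricted. Our main result is a complete description of the intersection.

\begin{theorem}
\label{thm:main}
For every language $L$ the following are equivalent.
\begin{enumerate}
\item $L\in\PG$.
\item $L\in\PP^{R_{\KC_U}}$ for every universal decompressor $U$.
\item For every universal decompressor $U$, there is a truth-table reduction of $L$ to $F_{\KC_U}$ with polynomial query length.
\end{enumerate}
\end{theorem}

For the Halting Problem we find the necessary query length up to a constant factor.

\begin{theorem}
\label{thm:halting}
\leavevmode
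\begin{enumerate}[label=(\alph*)]
\item For every universal $U$, the set $H$ is decidable in time $2^{O(n)}$ with oracle $R_{\KC_U}$, and it is truth-table reducible to $R_{\KC_U}$ with query length $O(2^n)$.
\item There is a universal $U$ such that $H$ has no truth-table reduction to $F_{\KC_U}$ with query length $o(2^n)$. In particular, for no computable $t(n)=o(2^n)$ is $H$ decidable in time $t(n)$ with oracle $F_{\KC_U}$ or $R_{\KC_U}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:conj}
We have
\[ \bigcap_U\PP^{R_{\KC_U}}=\bigcap_U\NP^{R_{\KC_U}}=\bigcap_U\PP^{F_{\KC_U}}=\bigcap_U\NP^{F_{\KC_U}}=\PG . \]
This class contains every decidable language and some undecidable ones. Moreover, some undecidable languages, and some decidable languages outside $\PS$, are polynomial-time truth-table reducible to $R_{\KC_U}$ for every universal $U$. Both parts of the conjecture of~\cite{afg} on plain complexity are therefore false.
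\end{corollary}

\subsection*{Related works}

Kummer~\cite{kum} proved that $H$ has a disjunctive truth-table reduction to $R_{\KC_U}$ for every $U$. Allender, Buhrman and Kouck\'y~\cite{abk} showed that no computable time bound serves all $U$ for reductions of that kind. Theorem~\ref{thm:halting}(a) shows that this obstacle disappears for general reductions. For specially chosen $U$ one even has $H\in\PP^{R_{\KC_U}}$~\cite{m25}. Hirahara and Kawamura~\cite{hk} obtained a $\PS$ upper bound for plain complexity and truth-table reductions whose shortest query has length tending to infinity. Our reductions use queries of all lengths from a constant upwards, so they fall outside that result.

Several of our tools come from earlier work. Signalling by compressing a fixed fraction of the strings of one length is Kummer's idea. The decoder in Section~\ref{subsec:hints} adapts the local list decoding of Sudan, Trevisan and Vadhan~\cite{stv}. Forcing the output of a reduction by a finite game is due to Muchnik~\cite{mp}, and was developed in~\cite{afg} and by Cai, Downey, Epstein, Lempp and Miller~\cite{cdelm}, who play such games on several machines at once. From Milovanov~\cite{m26} we take the two-mode form of the decompressor and the idea of merging the budgets of different complexity levels through prices. His prices are derived from prefix complexity, whereas ours come from an elementary barrier function, similar in form to the one in~\cite{bss}. The priority argument uses Sacks's length-of-agreement method (see~\cite{soare}).

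\subsection*{Roadmap}

Section~\ref{sec:overview} states the Coding Lemma and the Key Lemma and explains the ideas behind them. Section~\ref{sec:def} fixes conventions and lists the standard tools. In Section~\ref{sec:coding} we prove the Coding Lemma and derive the main theorems. The Key Lemma is proved in Section~\ref{sec:key}. The Appendix contains the proofs of three auxiliary statements.

\section{Framework of the Proof}
\label{sec:overview}

We must show that every oracle $R_{\KC_U}$ can transmit information that is revised polynomially many times, and that some oracles can transmit no more. The explanations in this section are informal, and the later proofs do not rely on them.

\subsection{From the Halting Problem to Guessing}

The only property of $H$ needed for the lower bound is the following one. Its proof is in the Appendix.

\begin{lemma}
\label{lem:Hguess}
If $H$ is $g$-guessable, then $g(n)\ge 2^{n-O(1)}$.
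\end{lemma}

\subsection{The Coding Lemma: Writing into an Arbitrary Oracle}

\begin{lemma}[Coding Lemma]
\label{lem:coding}
Let $U$ be a universal decompressor and let $A\subseteq\N$ be c.e. Then:
\begin{enumerate}
\item one can decide whether $k\in A$ in time $2^{O(k)}$, using nonadaptive queries to $R_{\KC_U}$ of length $O(k)$;
\item the language $\{1^k: k\in A\}$ is in $\PP^{R_{\KC_U}}$.
\end{enumerate}
\end{lemma}

\subsubsection*{Proof Idea of the Coding Lemma}

Split the strings of each length into $D$ equal cells, where $D$ is a large constant. Because $U$ is universal, we can afford to make one cell of each length entirely non-random. The difficulty is that $U$ may do the same to other cells and so forge our signals. However, it can never do this to all $D$ cells of one length.

We use a constant number of lengths, called a \emph{zone}, to transmit a number that only increases. When $U$ forges a larger number, we start a new \emph{phase} on the lengths where the forgery took place. On these lengths $U$ has used up a cell and we have used none, so there are fewer than $D$ phases.

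The reader has to know the final phase, which seems to require advice for every zone. But the phase is itself a number that only increases, and a zone can carry numbers in a range larger than $D$. So zone $z$ transmits one bit of $A$ together with the phase of zone $z+1$. Only the phase of the first zone has to be built into the reduction.

To pass from tally sets to $\PG$, we use the Coding Lemma to transmit short hints. The guesses themselves are exponentially long. They are stored in the oracle as error-correcting codewords, and the last hint selects the right codeword.

\subsection{The Key Lemma: Short Queries Force Few Guesses}

The \emph{height} of a truth-table reduction to $F_{\KC_U}$ is the function that maps $n$ to the largest $k$ occurring in a query $\langle y,k\rangle$ on an input of length at most $n$ (or to $0$ if there is no query). A \emph{weight} is a computable nonincreasing function $w$ from $\N$ to the positive rationals with $\sum_q w(q)\le1$.

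\begin{lemma}[Key Lemma]
\label{lem:key}
Let $L$ be a limit computable language, and let $(\Gamma^0_e,\Gamma^1_e,w_e)_{e\ge1}$ be a computable list of triples of programs. Call $e$ \emph{proper} if $\Gamma_e^0$ and $\Gamma_e^1$ are truth-table reductions and $w_e$ is a weight. Let $Q_e(n)$ be the maximum of the two heights. Assume that for every proper $e$,
\[ L\text{ is not } O\bigl(1/w_e(Q_e(n))\bigr)\text{-guessable}. \]
Then there are universal decompressors $U_0,U_1$ with the following property: for every proper $e$ there is $i\in\{0,1\}$ such that $\Gamma_e^i$ does not reduce $L$ to $F_{\KC_{U_i}}$.
\end{lemma}

\subsubsection*{Proof Idea of the Key Lemma}

As in~\cite{m26}, Bob stands for a fixed universal decompressor and Alice supplies additional descriptions. She tries to make the two reductions disagree by winning two finite games. If Bob exceeds the budget of these games, her effort is lost. Her loss is comparable to what Bob has spent, but he may have spent it on descriptions of other lengths, and plain complexity has a separate limit for each length.

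We therefore keep an account $a_q$ for each length $q$. Bob's descriptions increase it and Alice's decrease it. In the games, length $q$ has price $w(q)/a_q^2$, which is the rate of change of the potential $\sum_q w(q)/a_q$. A length that Alice has overused thus becomes expensive for her and for Bob alike. Every lost game then lowers the potential. If Alice never wins, each change in the common answer of the two reductions uses up about $w(Q(n))$ of the potential, and this bounds the number of guesses.

\section{Definitions and Basic Properties of Kolmogorov Complexity}
\label{sec:def}

A \emph{decompressor} is a partial computable function $U$ from strings to strings, and $\KC_U(x)=\min\{|p|:U(p)=x\}$. It is \emph{universal} if $\KC_U\le\KC_{U'}+O(1)$ for every decompressor $U'$. For universal $U$ we have $\KC_U(x)\le|x|+O(1)$. The set $R_{\KC_U}$ has a c.e.\ complement and contains a string of every length. Logarithms are binary, and an integer $k\ge1$ has a self-delimiting code of length $2\log k+O(1)$. A language $L$ is \emph{limit computable} if $L(x)=\lim_s L_s(x)$ for a computable function $(s,x)\mapsto L_s(x)$. This holds whenever $L$ is Turing reducible to a c.e.\ set.

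\paragraph{The Halting Problem.}
We use a standard programming language, in which data can be appended to a program at constant cost. Thus every c.e.\ set reduces to $H$ by a computable map that increases lengths by $O(1)$. If the encoding guarantees only a linear increase, then Theorem~\ref{thm:halting}(b) holds with $2^{o(n)}$ in place of $o(2^n)$, because the standard version of $H$ reduces to the given one.

\paragraph{Reductions.}
A \emph{truth-table reduction} is an algorithm that halts on every input and produces a finite list of queries together with a Boolean function of the answers. A deterministic or nondeterministic oracle machine with a computable time bound $t$ yields a truth-table reduction with query length $\max_{i\le n}t(i)$. A query to $R_{\KC_U}$ can be replaced by a query to $F_{\KC_U}$ about the same string. Finally, a query $\langle y,k\rangle$ always has a positive answer once $k$ exceeds $|y|$ by a suitable constant. Hence a reduction to $F_{\KC_U}$ with query length $\ell(n)$ can be converted into one of height at most $\ell(n)+O(1)$.

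\paragraph{Standard tools.}
The next two propositions are versions of results from~\cite{bfnv,abkmr}. We prove them in the Appendix, since we need them for the exact threshold $|x|$ and for every universal $U$.

\begin{proposition}[A test for compressibility]
\label{prop:test}
Let $U$ be universal. For all sufficiently large $m$ and all integers $r\ge5\log m$ there is a set $T_{m,r}\subseteq\{0,1\}^m$ such that:
\begin{enumerate}
\item $T_{m,r}$ is c.e.\ uniformly in $m,r$, and membership in it is decidable in time $\poly(m,2^r)$ with oracle $R_{\KC_U}$;
\item $|T_{m,r}|\le2^{m-r}$;
\item $T_{m,r}$ contains every $y\in\{0,1\}^m$ with $\KC_U(y)\le m-3r$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:bpp}
For every universal $U$ we have $\BPP^{R_{\KC_U}}=\PP^{R_{\KC_U}}$.
\end{proposition}

\begin{theorem}[Guruswami and Sudan~\cite{gs}]
\label{thm:gs}
Let $\FF$ be a finite field. Given $N$ distinct points of $\FF^2$ and positive integers $n,t$ with $t>\sqrt{nN}$, one can list, in time polynomial in $N$ and $|\FF|$, all polynomials of degree at most $n$ whose graphs contain at least $t$ of the points.
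\end{theorem}

\section{Coding into the Set of Random Strings}
\label{sec:coding}

In Sections~\ref{subsec:encoder}--\ref{subsec:hints} we fix a universal $U$ and write $R=R_{\KC_U}$.

\subsection{Definition of the Encoder}
\label{subsec:encoder}

Let $A\subseteq\N$ be c.e. The encoder is an algorithm with an integer parameter $d\ge1$. It works in stages, watches the enumerations of $A$ and of the complement of $R$, and \emph{requests} certain strings. We will see that, for large $d$, every requested string is non-random. Put $D=2^d$ and $B=2D$.

\paragraph{Cells.}
For $q\ge2d$, split $\{0,1\}^q$ into cells $S(q,1),\dots,S(q,D)$ according to the first $d$ bits. A cell is \emph{saturated} at a given stage if all but at most a $1/D$ fraction of its strings have been enumerated as non-random.

\paragraph{Zones.}
For $z\ge0$, zone $z$ consists of the $B^D$ consecutive lengths starting at $2d+zB^D$. We identify them with the leaves of the $B$-ary tree of depth $D$. A node of depth $j$ is a sequence in $\{0,\dots,B-1\}^j$, and nodes of the same depth are ordered lexicographically from left to right.

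A node $v$ of depth $j$ is \emph{solid} if the cells $S(q,1),\dots,S(q,j)$ are saturated for every leaf $q$ below $v$. (A leaf counts as being below itself.) The root is always solid, and a solid node remains solid. To \emph{claim} a node $v$ of depth $j\ge1$ means to request all strings of $S(q,j)$ for every leaf $q$ below $v$.

\paragraph{Phases and messages.}
Zone $z$ has a \emph{phase} $j_z\in\{0,\dots,D-1\}$, which is initially $0$ and never decreases. Its \emph{message} is
\[ h_z=2j_{z+1}+\begin{cases}1&\text{if $z$ has been enumerated into $A$,}\\0&\text{otherwise.}\end{cases} \]
So $h_z\in\{0,\dots,B-1\}$, and $h_z$ never decreases either.

\paragraph{Stage $s$.}
The encoder performs one more step of both enumerations and then applies two rules.
\begin{enumerate}
\item For each cell that has just become saturated, it requests those strings of the cell that have not been enumerated as non-random.
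\item For each $z\le s$ in turn, it finds the rightmost solid node $u$ of depth $j_z$ in zone $z$. If $j_z<D-1$ and a child $(u,i)$ with $i>h_z$ is solid, it increases $j_z$ by one. Otherwise it claims $(u,h_z)$.
\end{enumerate}
The node $u$ exists, because the phase is increased only when a node of the next depth is solid.

\subsection{Correctness of the Encoder: Resource Accounting}

\begin{lemma}
\label{lem:disjoint}
No leaf lies below two different claimed nodes.
\end{lemma}

\begin{proof}
Fix a zone. During phase $j$ all claimed nodes have depth $j+1$, so two different ones have no common leaf. Within the phase, $u$ can only move right and $h_z$ can only grow. Hence, if phase $j$ ends because of a solid node $v=(u,i)$ with $i>h_z$, then every node claimed in phase $j$ is strictly to the left of $v$.

We show that in every later phase $j'$, the first $j+1$ coordinates of $u$ form a node equal to $v$ or to the right of $v$. For $j'=j+1$ this holds because $v$ remains solid. Suppose it holds in phase $j'$. The solid node $v'$ that ends phase $j'$ is a child of $u$, so it has the same property. In phase $j'+1$ the node $u$ is equal to $v'$ or to the right of $v'$, so it has the property too.

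Thus all leaves below nodes claimed after phase $j$ are to the right of all leaves below nodes claimed in phase $j$.
\end{proof}

For a given length $q$, Rule~1 requests at most $2^{q-d}/D$ strings from each of the $D$ cells. By Lemma~\ref{lem:disjoint}, Rule~2 requests strings from at most one cell. So at most $2^{q-d+1}$ strings of length $q$ are ever requested, whatever the value of $d$.

A requested string $y$ of length $q$ is determined by a self-delimiting code of $d$, followed by the ordinal number of $y$ among the requested strings of its length, written with exactly $q-d+1$ bits. The value of $q$ is recovered from the length of this description. Therefore
\[ \KC_U(y)\le q-d+2\log d+O(1), \]
where the constant depends only on $U$ and $A$. We now fix $d$ so large that the right-hand side is less than $q$. Then all requested strings are non-random, which has three consequences.
\begin{enumerate}[label=(F\arabic*)]
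\item A cell that becomes saturated is disjoint from $R$, by Rule~1. In every other cell, more than a $1/D$ fraction of the strings belong to $R$.
\item No leaf is ever solid, by (F1) and because $R$ has a string of every length.
\item Every claimed node eventually becomes solid, because its parent is solid when the claim is made.
\end{enumerate}

\subsection{Proof of the Coding Lemma}

Let $j_z^*$ and $h_z^*$ be the final values of the phase and the message of zone $z$. Call a node \emph{finally solid} if it is solid at some stage. By (F1), the finally solid nodes are determined by the list of cells that are disjoint from $R$.

\begin{lemma}
\label{lem:decode}
Let $u$ be the rightmost finally solid node of depth $j_z^*$ in zone $z$. Then $h_z^*$ is the largest $i$ such that $(u,i)$ is finally solid.
\end{lemma}

\begin{proof}
At all sufficiently late stages, Rule~2 finds this node $u$, does not increase the phase, and claims $(u,h_z^*)$. By (F3) the node $(u,h_z^*)$ is finally solid. By (F2) it is not a leaf, so $j_z^*<D-1$. If a child $(u,i)$ with $i>h_z^*$ were finally solid, Rule~2 would therefore increase the phase again, which is impossible.
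\end{proof}

We build the constants $d$ and $j_0^*$ into the reduction. On input $k$, it determines which cells of the zones $0,\dots,k$ are disjoint from $R$. There are $O(k)$ such cells, and their strings have length $O(k)$. Then, for $z=0,\dots,k$, it computes $h_z^*$ from $j_z^*$ by Lemma~\ref{lem:decode} and obtains $j_{z+1}^*=\lfloor h_z^*/2\rfloor$. It accepts if $h_k^*$ is odd, which happens exactly when $k\in A$.

Querying all strings of these cells gives Item~1 of the Coding Lemma. For Item~2, we query $O(\log(k+2))$ random strings from each cell instead. By (F1), with probability at least $2/3$ all cells are classified correctly. So $\{1^k:k\in A\}$ is in $\BPP^R$, which equals $\PP^R$ by Proposition~\ref{prop:bpp}. \qed

\subsection{From Tally Sets to Guessable Languages}
\label{subsec:hints}

\begin{proposition}
\label{prop:pg}
$\PG\subseteq\PP^R$.
\end{proposition}

The proof occupies this subsection. Let $L$ be $p$-guessable for a polynomial $p$. We describe how to decide $L$ on inputs of a sufficiently large length $n$.

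\paragraph{Parameters.}
Let $c\ge6$ be a sufficiently large integer constant, and put
\[ r=c\lceil\log n\rceil,\quad \rho=2^{-r},\quad M=2^{4r},\quad m=4r(n+1),\quad \delta=\frac1{20(n+1)},\quad N=\frac{\rho M^2}{\delta}. \]
For large $n$ we have $r\ge5\log m$ and
\begin{equation}
\label{eq:params}
\rho\le\frac{\delta^2}{4n},\qquad\text{and hence}\qquad M^2\ge8nN .
\end{equation}
Let $\FF$ be the field with $M=\poly(n)$ elements, and identify $\{0,1\}^m$ with $\FF^n\times\FF$. The set $T=T_{m,r}$ from Proposition~\ref{prop:test} has at most $\rho M^{n+1}$ elements.

To each guess printed on input $n$ we associate the multilinear polynomial $f\colon\FF^n\to\FF$ that agrees on $\{0,1\}^n$ with the characteristic function of the guess. A point $(u,f(u))$ is determined by $c$, $n$, the ordinal number of the guess, and $u$. For large enough $c$, its complexity is thus at most $4rn+r=m-3r$. Hence \emph{the graph of $f$ is contained in $T$}.

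\paragraph{Lines.}
For $u,v\in\FF^n$ and $T'\subseteq T$ put
\[ f_{u,v}(t)=f(u+tv),\qquad T'[u,v]=\{(t,a)\in\FF^2:(u+tv,a)\in T'\}. \]
The polynomial $f_{u,v}$ has degree at most $n$. A \emph{candidate} for $(u,v)$ is a univariate polynomial of degree at most $n$ that has at least $M/2$ points of its graph in $T'[u,v]$. The pair $(u,v)$ is \emph{ambiguous} for $f$ and $T'$ if it has a candidate $g\ne f_{u,v}$ with $g(0)=f(u)$.

\begin{lemma}
\label{lem:goodu}
For all $f$ and $T'\subseteq T$ as above, there is $u\in\FF^n$ such that $(u,v)$ is ambiguous for at most a $2\delta$ fraction of all $v\in\FF^n$.
\end{lemma}

\begin{proof}
For uniformly random $(u,v)$, the expected size of $T'[u,v]$ is at most $\rho M^2$. So $|T'[u,v]|\le N$ except with probability at most $\delta$.

Suppose that $|T'[u,v]|\le N$ and that there are $k$ candidates. For each of them choose exactly $M/2$ points of its graph in $T'[u,v]$. Two of the chosen sets share at most $n$ points, so the Cauchy--Schwarz inequality gives
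\[ (kM/2)^2\le N\,(kM/2+k^2n). \]
By~\eqref{eq:params} it follows that $k\le4N/M=4\rho M/\delta$.

For $t_0\in\FF$, the candidates for $(u+t_0v,v)$ are the shifts $g(t+t_0)$ of the candidates $g$ for $(u,v)$. So this pair is ambiguous only if some candidate $g\ne f_{u,v}$ agrees with $f_{u,v}$ at $t_0$. This happens for at most $kn\le4n\rho M/\delta\le\delta M$ values of $t_0$.

If $u,v,t_0$ are independent and uniform, then $(u+t_0v,v)$ is uniform. Hence at most a $2\delta$ fraction of all pairs are ambiguous, and averaging gives the required $u$.
\end{proof}

\paragraph{Hints.}
Consider the following process on input $n$. It runs the guessing algorithm and waits for the first guess. From then on it also enumerates $T$, one element at a time. It prints a hint whenever a guess appears, and whenever $\delta M^n/2$ new elements of $T$ have appeared since the previous hint. To do so, it takes the polynomial $f$ of the current guess and the part $T'$ of $T$ enumerated so far, finds $u$ as in Lemma~\ref{lem:goodu} by exhaustive search, and prints the $m$-bit string $(u,f(u))$.

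The process prints at most $p(n)+2\rho M/\delta=\poly(n)$ hints. The set
\[ A=\{\langle n,j,i,b\rangle:\text{on input $n$ a $j$th hint is printed, and its $i$th bit is $b$}\} \]
is c.e. We code tuples by integers that are polynomial in the entries. By Item~2 of the Coding Lemma, the \emph{last} hint for $n$ can be found in time $\poly(n)$ with oracle $R$.

Let $(u,f(u))$ be this hint, and let $T'$ be the set used to choose it. Then $f$ agrees with $L$ on $\{0,1\}^n$, and
\begin{equation}
\label{eq:growth}
|T\setminus T'|<\delta M^n/2 .
\end{equation}

\paragraph{Decoding.}
Given $v\in\FF^n$, we compute $T[u,v]$ by $M^2$ membership tests. If it has more than $N$ points, we give up. Otherwise we list the polynomials of degree at most $n$ whose whole graph lies in $T[u,v]$. By~\eqref{eq:params} and Theorem~\ref{thm:gs}, this takes polynomial time. The list contains $f_{u,v}$. If exactly one polynomial $g$ on the list has $g(0)=f(u)$, then $g=f_{u,v}$, and we output $g(1)=f(u+v)$. Otherwise we give up.

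Let $v$ be uniformly random, so that $u+tv$ is uniform for each $t\ne0$. The procedure can give up only in one of the following three events.
\begin{enumerate}
\item $|T[u,v]|>N$. The expected size of $T[u,v]$ is at most $M+\rho M^2\le2\rho M^2$, so this has probability at most $2\delta$.
\item The pair $(u,v)$ is ambiguous for $f$ and $T'$. This has probability at most $2\delta$, by the choice of $u$.
\item Some polynomial has its whole graph in $T[u,v]$ but is not a candidate with respect to $T'$. Then $(T\setminus T')[u,v]$ has at least $M/2$ points $(t,a)$ with $t\ne0$. By~\eqref{eq:growth} the expected number of such points is less than $\delta M/2$, so this has probability at most $\delta$.
\end{enumerate}
Thus we can compute $f$ on all but a $5\delta$ fraction of $\FF^n$.

Given $x\in\{0,1\}^n$, we choose a uniformly random $y\in\FF^n$, compute $f(x+ty)$ for $n+1$ distinct nonzero values of $t$, and interpolate $f(x)$. Each point $x+ty$ is uniform, so the probability of failure is at most $5\delta(n+1)=1/4$. Therefore $L\in\BPP^R=\PP^R$, and Proposition~\ref{prop:pg} is proved. \qed

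\subsection{Proof of the Main Theorems}

Here we use the Key Lemma. Its proof, in Section~\ref{sec:key}, is independent of the present section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~1 implies Item~2 by Proposition~\ref{prop:pg}. Item~2 implies Item~3 by the remarks on reductions in Section~\ref{sec:def}.

Suppose that Item~3 holds and $L\notin\PG$. Since $F_{\KC_U}$ is c.e., $L$ is limit computable. We form a list with one entry for each pair of programs and each integer $c\ge1$. In this entry, both programs are modified so that they loop on $x$ if they are about to output a query $\langle y,k\rangle$ with $k>|x|^c+c$. The weight is always $w(q)=1/((q+1)(q+2))$.

For every proper $e$, the function $1/w(Q_e(n))$ is polynomially bounded. So the Key Lemma applies and gives $U_0$ and $U_1$. By Item~3, $L$ has reductions of polynomial height to $F_{\KC_{U_0}}$ and to $F_{\KC_{U_1}}$. These two reductions form a proper entry of the list, which contradicts the Key Lemma.
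\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halting}]
(a) Number the strings in length-lexicographic order, so that a string of length $n$ has a number below $2^{n+1}$. Apply the Coding Lemma to the set of numbers of the strings in $H$.

(b) List all pairs of programs $(\Gamma_e^0,\Gamma_e^1)$. The program $w_e$ searches for the numbers $n_1,n_2,\dots$ defined by $n_0=0$ and
\[ n_k=\min\{n\ge n_{k-1}+3: Q_e(n)<2^{n-2k}\}. \]
With $m_0=0$ and $m_k=2^{n_k-2k}$ for $k\ge1$, it outputs
\[ w_e(q)=2^{-k}/m_k\qquad\text{for } m_{k-1}\le q<m_k . \]
The numbers $m_k$ increase strictly. The function $w_e$ is total exactly when all $n_k$ are found, and then it is a weight. For proper $e$ and every $k\ge1$ we have $Q_e(n_k)<m_k$, and so
\[ 1/w_e(Q_e(n_k))\le2^{n_k-k}. \]
By Lemma~\ref{lem:Hguess}, $H$ is not $O(1/w_e(Q_e(n)))$-guessable. Let $U_0,U_1$ be given by the Key Lemma for $L=H$.

Suppose that $H$ had reductions with query length $o(2^n)$ to both $F_{\KC_{U_0}}$ and $F_{\KC_{U_1}}$. We may assume that their heights are $o(2^n)$. For the corresponding $e$ all $n_k$ exist, so $e$ is proper, a contradiction. Hence one of $U_0,U_1$ is the required decompressor. The statement about time bounds follows from the remarks on reductions in Section~\ref{sec:def}.
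\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Each of the four intersections contains the languages described by Item~2 of Theorem~\ref{thm:main}, and each of its members satisfies Item~3. The class $\PG$ contains all decidable languages and all c.e.\ tally sets.

By Item~1 of the Coding Lemma, for every c.e.\ set $A\subseteq\N$ the language $\{1^{2^k}:k\in A\}$ is polynomial-time truth-table reducible to every $R_{\KC_U}$. It remains to take $A$ undecidable, or decidable but not in space $2^{O(k)}$.
\end{proof}

\section{Proof of the Key Lemma}
\label{sec:key}

\subsection{The Local Game}

A \emph{board} is a finite set $X$ with positive rational costs on its elements, together with a function $\varphi\colon2^X\to\{0,1\}$. The cost of a subset is the sum of the costs of its elements. A \emph{position} is a set $P\subseteq X$.

Let $b$ be a bit and let $\alpha,\beta\ge0$ be rational. Starting from $P$, a defender and an opponent take turns adding new elements to the position, and the defender moves first. The defender may add the empty set, while the opponent must add a nonempty set or stop the game. The defender may spend at most $\alpha$ in total, and the opponent at most $\beta$. We say that $b$ is \emph{$(\alpha,\beta)$-forced at $P$} if the defender has a strategy that ensures $\varphi=b$ after each of her moves.

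The game is finite, so this property is decidable and a strategy can be computed. The property is preserved when $\alpha$ grows or $\beta$ shrinks.

\begin{lemma}
\label{lem:game}
\leavevmode
\begin{enumerate}
\item At every position, $b$ is $(\alpha,\beta)$-forced or $1-b$ is $(\beta,\alpha)$-forced.
\item If $b$ is $(\alpha,\beta)$-forced at $P$ and $\cost(Y)\le\beta'\le\beta$, then $b$ is $(\alpha,\beta-\beta')$-forced at $P\cup Y$.
\item If $b$ is $(\alpha,\beta)$-forced at $P$ and each cost is changed by a factor of at most $2$, then $b$ is $(2\alpha,\beta/2)$-forced at $P$ for the new costs.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} We use induction on $|X\setminus P|$. By symmetry, assume that $\varphi(P)=1-b$. If $1-b$ is not $(\beta,\alpha)$-forced at $P$, then in particular the empty first move loses. So there is a nonempty $Z\subseteq X\setminus P$ with $\cost(Z)\le\alpha$ such that $1-b$ is not $(\beta,\alpha-\cost(Z))$-forced at $P\cup Z$. By induction, $b$ is $(\alpha-\cost(Z),\beta)$-forced at $P\cup Z$. Adding $Z$ to the first move of that strategy shows that $b$ is $(\alpha,\beta)$-forced at $P$.

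\textbf{2.} Let $Z$ be the first move of a winning strategy at $P$. Regard $Y\setminus(P\cup Z)$ as the opponent's reply, and let $Z'$ be the strategy's answer; put $Z'=\emptyset$ if this reply is empty. At $P\cup Y$ the defender plays $(Z\setminus Y)\cup Z'$ and then continues with the same strategy.

\textbf{3.} The same strategy works.
\end{proof}

\subsection{Definition of \texorpdfstring{$U_0$ and $U_1$}{U0 and U1}}

Fix a universal decompressor $V$ and a computable approximation $L_s$ of $L$. We enumerate two sets $P_0,P_1$ of pairs $(y,q)\in\Str\times\N$. The pair $(y,q)$ has \emph{level} $q$ and \emph{mass} $2^{-q}$. For a set $P$ of pairs let
\[ F[P]=\{\langle y,k\rangle:(y,q)\in P\text{ for some }q\le k-8\}. \]
Bob enumerates the pairs $(V(p),|p|)$ without repetitions, and each of them is put into both sets. His total mass at each level is at most $1$. All other additions to $P_0$ and $P_1$ are made by Alice. The \emph{current output} of $\Gamma_e^i$ on $x$ is its output for the oracle $F[P_i]$, with the current value of $P_i$.

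\paragraph{Owners.}
Each $e\ge1$ is called a \emph{requirement}. It has a counter $n_e$, initially $0$, and deals with the inputs $x$ with $|x|<n_e$. The counter is increased only after the values of $Q_e$ and $w_e$ needed below have been computed.

The \emph{owner} of level $q$ is the least $e$ with $n_e\ge1$ and $q\le Q_e(n_e-1)$, if there is one. Counters never decrease and each $Q_e$ is nondecreasing. So a level can pass only to a smaller owner, and each $e$ acquires it at most once.

\paragraph{Accounts.}
Each level $q$ has an account $a_q$, initially $0$. It changes in three ways:
\begin{itemize}
\item it grows by $96\cdot2^{-q}$ when Bob enumerates a pair of level $q$;
\item it grows by $2^{-e}$ when $e$ becomes the owner of $q$;
\item it decreases by $2^{-q}$ when Alice adds a pair of level $q$ to $P_0$ or to $P_1$.
\end{itemize}
The total income of an account is at most $97$, so $a_q<100$ at all times. Lemma~\ref{lem:safe} will show that the accounts of owned levels are positive.

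\paragraph{Boards.}
Let $|x|<n_e$. Let $X$ be the finite set of pairs $(y,q)$ such that $e$ owns $q$, and $\Gamma_e^0$ or $\Gamma_e^1$ asks a query $\langle y,k\rangle$ with $q\le k-8$ on input $x$. All levels in $X$ are at most $Q_e(|x|)$. Put
\[ \cost(y,q)=2^{-q}\,\frac{w_e(q)}{a_q^2},\qquad \eps_e(x)=10^{-4}\,w_e(Q_e(|x|)). \]
For $i\in\{0,1\}$, \emph{board $i$ of $x$} consists of $X$, these costs, and the function
\[ \varphi_i(Y)=\text{the output of $\Gamma_e^i$ on $x$ for the oracle }F[(P_i\setminus X)\cup Y]. \]
Its current position is $P_i\cap X$. Any pair outside $X$ that can influence $\varphi_i$ lies on a level owned by some $e'<e$.

An \emph{opportunity} for $e$ is a triple $(x,\beta,b)$, with $|x|<n_e$ and $\beta\in\{2^{-j}\eps_e(x):j\ge0\}$, such that at the current positions
\[ b\text{ is $(3\beta,\beta)$-forced on board $0$ of $x$},\qquad 1-b\text{ is $(3\beta,\beta)$-forced on board $1$ of $x$}. \]
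Once $3\beta$ is smaller than every cost in $X$, the only forced bit on each board is the current output. Hence only finitely many $\beta$ need to be examined, and the existence of an opportunity is decidable.

\paragraph{Stage $s$.}
Bob enumerates one pair. Then each requirement $e=1,\dots,s$ takes a \emph{turn}, which consists of the following steps. At any time a requirement has at most one running \emph{attack}.
\begin{enumerate}
\item Suppose that $e$ has a running attack with parameter $\beta$. If the pairs of its set $X$ that Bob has enumerated since its start cost more than $\beta$ in total, the attack ends. We say that it is \emph{completed}.
\item If $e$ now has no running attack but has an opportunity $(x,\beta,b)$, it starts an attack with the first opportunity found. The two boards, including their costs, are fixed for the duration of the attack, and so are two winning strategies for the defender.
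\item If $e$ has a running attack, Alice makes the moves that these strategies prescribe in $P_0$ and $P_1$. The opponent's move on board $i$ is Bob's latest pair, if it belongs to $X$ and was new to $P_i$.
\item If $e$ has no running attack, the turn is called \emph{quiet}. In a quiet turn, $n_e$ is increased from its value $n$ to $n+1$ if both of the following hold.
\begin{enumerate}
\item For all $x$ with $|x|<n$, the current outputs of $\Gamma_e^0$ and $\Gamma_e^1$ equal $L_s(x)$.
\item Within $s$ steps, both programs produce truth tables on all inputs of length at most $n$, and $w_e$ produces values on $0,\dots,\max(n,Q_e(n))$ that are positive, rational and nonincreasing, with sum at most $1$.
\end{enumerate}
\end{enumerate}

\paragraph{Priority rule.}
Requirement $e$ is \emph{injured} whenever some $e'<e$ increases its counter, and whenever Bob or Alice enumerates a pair at a level owned by some $e'<e$. An injury immediately cancels the running attack of $e$, if there is one.

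\medskip
While an attack is running, the functions $\varphi_i$ therefore describe the outputs correctly, and no other requirement adds pairs at the levels of $X$. By Step~1, the opponent has stayed within his budget whenever Step~3 is executed. Consequently:
\begin{equation}
\label{eq:disagree}
\text{at the end of a turn of $e$ that is not quiet, $\Gamma_e^0$ and $\Gamma_e^1$ disagree on some $x$ with $|x|<n_e$.}
\end{equation}

\subsection{Resource Accounting}

\begin{lemma}
\label{lem:safe}
During an attack, the account of each level of $X$ stays above half of its value at the start of the attack. All accounts are always nonnegative, and the accounts of owned levels are positive.
\end{lemma}

\begin{proof}
We argue by induction over the construction. A level has a positive account when it acquires an owner, and the account decreases only during attacks of its current owner.

Consider an attack $(x,\beta,b)$ of $e$ and a level $q$ of $X$, with account $a>0$ at the start. Alice spends at most $6\beta$ on the two boards together. So the mass $\mu$ that she adds at level $q$ satisfies
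\[ \mu\,\frac{w_e(q)}{a^2}\le6\beta\le6\cdot10^{-4}\,w_e(q). \]
Since $a<100$, this gives $\mu<a/2$.
\end{proof}

Alice's total mass at level $q$ is thus at most $97$, and she adds fewer than $2^{q+7}$ pairs of level $q$ to each $P_i$. We can now define the decompressors:
\begin{itemize}
\item $U_i(0^8p)=V(p)$;
\item if $p$ is the $j$th string of length $q+7$, then $U_i(1p)=y$, where $(y,q)$ is the $j$th pair of level $q$ that Alice adds to $P_i$.
\end{itemize}
In all other cases $U_i$ is undefined. Both decompressors are universal, and $F_{\KC_{U_i}}=F[P_i]$ for the final set $P_i$. Note also that only finitely many pairs are ever enumerated at each level.

\subsection{The Potential}

In this subsection and the next, we fix a requirement $e$ that is injured only finitely often, and we consider only the time after its last injury. We write $w,Q,\eps$ for $w_e,Q_e,\eps_e$. During this time $e$ loses no levels, and for each $x$ with $|x|<n_e$ the set $X$ and the functions $\varphi_i$ stay the same. Define
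\[ \Phi=\sum_{q\text{ owned by }e}\frac{w(q)}{a_q}. \]
A term of $\Phi$ \emph{falls} when Bob enumerates a pair of its level, and \emph{rises} when Alice adds one. New terms appear only when $n_e$ increases. The \emph{variation} over a period of time is the sum of the sizes of all falls and rises in that period. The appearance of a new term is not counted.

\begin{lemma}
\label{lem:attack}
During a completed attack with parameter $\beta$, the rises sum to at most $24\beta$ and the falls sum to at least $48\beta$.
\end{lemma}

\begin{proof}
Let $x$ be the input of the attack, and let $\bar a_q$ be the accounts at its start. A pair of Alice that changes the account of level $q$ from $a$ to $a'$ causes a rise of $2^{-q}w(q)/(aa')$. By Lemma~\ref{lem:safe}, this is at most four times the cost of the pair. She spends at most $6\beta$, which gives the first bound.

For each level $q$ of $X$, let $\mu_q$ be the mass that Bob enumerates at level $q$ during the attack. Since the attack is completed,
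\[ \sum_q\mu_q\,\frac{w(q)}{\bar a_q^2}>\beta . \]
Alice's moves only lower the account, and a given deposit causes a larger fall when the account is lower. So the falls at level $q$ sum to at least what they would without her moves, namely
\[ \frac{w(q)}{\bar a_q}-\frac{w(q)}{\bar a_q+96\mu_q}=\frac{w(q)}{\bar a_q}\cdot\frac{96\mu_q}{\bar a_q+96\mu_q}. \]
If $96\mu_q\le\bar a_q$ for all levels of $X$, the falls sum to at least $\sum_q48\mu_qw(q)/\bar a_q^2>48\beta$. Otherwise a single level contributes at least
\[ \frac{w(q)}{2\bar a_q}\ge\frac{w(Q(|x|))}{200}=50\,\eps(x)\ge48\beta . \qedhere \]
\end{proof}

\begin{lemma}
\label{lem:variation}
There is a constant $W$ that bounds the variation between any two quiet turns.
\end{lemma}

\begin{proof}
Let $\Phi_0$ be the potential at the first quiet turn. Let $\Delta^-$ and $\Delta^+$ be the sums of the falls and of the rises from then until some later quiet turn. Every rise occurs in an attack, and all attacks of this period are completed. So $\Delta^+\le\Delta^-/2$ by Lemma~\ref{lem:attack}.

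When $e$ acquires level $q$, the account of this level is at least $2^{-e}$. The new terms therefore contribute at most $2^e\sum_q w(q)\le2^e$ in total, where the sum is over the levels owned by $e$. Since $\Phi\ge0$, we obtain
\[ \Delta^-/2\le\Delta^--\Delta^+\le\Phi_0+2^e. \]
Hence $\Delta^-+\Delta^+\le3(\Phi_0+2^e)$.
\end{proof}

\subsection{Stability at Quiet Turns}

In the next two lemmas, all values at a quiet turn are taken before the possible increase of $n_e$ in that turn.

\begin{lemma}
\label{lem:quiet}
Consider a quiet turn and an input $x$ with $|x|<n_e$. Let $v$ be the current output of $\Gamma_e^0$ on $x$, and let $\eps=\eps(x)$. Then on board $0$ of $x$, the bit $1-v$ is not $(3\eps,\eps)$-forced, and $v$ is $(\eps,3\eps)$-forced.
\end{lemma}

\begin{proof}
For $\beta\in\{2^{-j}\eps:j\ge0\}$, let $S_i(\beta)$ be the set of bits that are $(3\beta,\beta)$-forced on board $i$. By Item~1 of Lemma~\ref{lem:game}, some bit is $(\beta,\beta)$-forced on board $i$. This bit belongs to both $S_i(\beta)$ and $S_i(\beta/2)$.

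In particular, $S_0(\beta)$ and $S_1(\beta)$ are nonempty. As there is no opportunity, they must be the same singleton. Since $S_0(\beta)$ meets $S_0(\beta/2)$, this singleton does not depend on $\beta$. For small $\beta$ no moves are possible, so it is $\{v\}$.

Thus $1-v\notin S_0(\eps)$. The second assertion follows from Item~1 of Lemma~\ref{lem:game}.
\end{proof}

\begin{lemma}
\label{lem:stable}
Consider two quiet turns, and let $|x|<n_e$ at the earlier one. If the variation between them is at most $\eps(x)/2$, then $\Gamma_e^0$ has the same current output on $x$ at both turns.
\end{lemma}

\begin{proof}
Let $\eps=\eps(x)$, and let $v$ be the output at the earlier turn. Call the costs at the two turns \emph{old} and \emph{new}.

For each level $q$ of $X$, the term $w(q)/a_q$ is at least $w(Q(|x|))/100=100\eps$. Throughout the period it differs from its initial value by at most $\eps/2$. So $a_q$ stays within a factor $1.01$ of its initial value. This has two consequences. First, the old and new costs differ by a factor of at most $2$. Second, each pair that enters $P_0\cap X$ changes the account of its level from some $a$ to some $a'$ with $|a-a'|\ge2^{-q}$, and so contributes at least
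\[ 2^{-q}\,\frac{w(q)}{aa'}\ge\frac12\cdot(\text{its old cost}) \]
to the variation. Hence the set $Y$ of all these pairs has old cost at most $\eps$.

By Lemma~\ref{lem:quiet}, $v$ is $(\eps,3\eps)$-forced on board $0$ at the earlier position. By Item~2 of Lemma~\ref{lem:game}, it is $(\eps,2\eps)$-forced at the later position for the old costs. By Item~3, it is $(2\eps,\eps)$-forced there for the new costs, and so also $(3\eps,\eps)$-forced. Lemma~\ref{lem:quiet}, applied to the later turn, shows that $v$ is the current output at that turn.
\end{proof}

\subsection{Proof of the Key Lemma}

\paragraph{Step 1: Every counter is bounded.}
Suppose not, and let $e$ be the least requirement whose counter is unbounded. The smaller requirements increase their counters finitely often and own finitely many levels, and each level receives finitely many pairs. So $e$ is injured only finitely often, and the two preceding subsections apply. By condition~4(b), $e$ is proper.

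We describe a guessing algorithm for $L$. It has a stage $s_0$ after the last injury of $e$ built in. On input $n$ it runs the construction. It looks at each stage $s>s_0$ in which $n_e$ is increased from a value greater than $n$. At such a stage it forms the set $\{x:|x|\le n,\ L_s(x)=1\}$, and prints it unless it equals the previous guess. There are infinitely many such stages, so the last guess is correct.

Every guess is printed at a quiet turn, and by condition~4(a) it agrees with the current outputs of $\Gamma_e^0$. Two consecutive guesses differ on some $x$ with $|x|\le n$. By Lemma~\ref{lem:stable}, the variation between the two turns exceeds
\[ \eps_e(x)/2\ge10^{-4}\,w_e(Q_e(n))/2 . \]
By Lemma~\ref{lem:variation}, the number of guesses is therefore at most
\[ 1+\frac{2\cdot10^4\,W}{w_e(Q_e(n))}, \]
where $W$ does not depend on $n$. This contradicts the assumption of the Key Lemma.

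\paragraph{Step 2: Every proper entry fails.}
Let $e$ be proper, and suppose that $\Gamma_e^i$ reduces $L$ to $F_{\KC_{U_i}}$ for both values of $i$. By Step~1, the counter $n_e$ has a final value $n$. At all sufficiently late stages $s$, both current outputs on every $x$ with $|x|<n$ are equal to $L(x)$, and $L_s(x)=L(x)$. By~\eqref{eq:disagree}, all late turns of $e$ are quiet. Condition~4(a) holds at these turns, and condition~4(b) eventually holds because $e$ is proper. So $n_e$ is increased beyond $n$, a contradiction. \qed

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:Hguess}}

Fix a universal decompressor $V$. Its domain reduces to $H$ by a computable map that increases lengths by at most a constant $c$. So, given $n$ and $H\cap\{0,1\}^{\le n}$, we can find all halting $V$-programs of length at most $n-c$. From these we find the first string $z$ with $\KC_V(z)>n-c$.

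Suppose that $g(n)\le2^{n-k}$, where $1\le k\le n$. Take a self-delimiting code of $k$, followed by the ordinal number of the last guess written with exactly $n-k$ bits. This string determines $n$, the last guess, and hence $z$. Therefore
\[ n-c<n-k+2\log k+O(1), \]
and so $k=O(1)$. \qed

\subsection*{Proof of Proposition~\ref{prop:test}}

Write $R=R_{\KC_U}$, and let $\alpha>0$ be the density of $R$ in $\{0,1\}^m$. Given $m$ and the number $\alpha2^m$, we can enumerate all non-random strings of length $m$ and output a random one. Hence $m\le\log(\alpha2^m)+2\log m+O(1)$, that is, $1/\alpha=O(m^2)$.

We use the small-bias family of Alon, Goldreich, H\aa stad and Peralta~\cite{aghp}. It consists of $2^{2r}$ strings $s_j\in\{0,1\}^m$, it is computable in time $\poly(m,2^r)$, and
\[ \bigl|\mathbb{E}_j(-1)^{\langle\xi,s_j\rangle}\bigr|\le m2^{-r}\qquad\text{for every nonzero }\xi\in\{0,1\}^m . \]
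Define
\[ T_{m,r}=\{y\in\{0,1\}^m: y\oplus s_j\notin R\text{ for all }j\}. \]
Item~1 is immediate.

For Item~2, let $h(y)=\Pr_j[y\oplus s_j\in R]$. For uniform $y$, the mean of $h(y)$ is $\alpha$. Each nonconstant Fourier coefficient of $h$ is the corresponding coefficient of the indicator of $R\cap\{0,1\}^m$, multiplied by a number of absolute value at most $m2^{-r}$. By Parseval's identity, the variance of $h$ is at most $m^22^{-2r}\alpha$. Since $h$ vanishes on $T_{m,r}$, Chebyshev's inequality bounds the density of this set by
\[ m^22^{-2r}/\alpha=O(m^4)\,2^{-2r}\le2^{-r}, \]
for large $m$ and $2^r\ge m^5$.

For Item~3, the string $y\oplus s_j$ is determined by a self-delimiting code of $r$, the $2r$ bits of $j$, and a description of $y$. If $\KC_U(y)\le m-3r$, its complexity is at most $m-r+2\log r+O(1)$. This is less than $m$ when $m$, and hence $r$, is large. \qed

\subsection*{Proof of Proposition~\ref{prop:bpp}}

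Following~\cite{bfnv}, we first show that an element of $R=R_{\KC_U}$ of any given length can be found in polynomial time with oracle $R$. Let $m$ be large, and let $r=\lceil5\log m\rceil$. By Items~1 and~2 of Proposition~\ref{prop:test}, every element of $T_{m,r}$ has complexity at most
\[ m-r+2\log m+O(1)\le m-3\log m+O(1). \]
If $x\in R$ has length $m-1$, then $\KC_U(x0)\ge m-O(1)$, and so $x0\notin T_{m,r}$. Hence one of the polynomially many strings $x0\oplus s_j$ is in $R$, and the oracle finds it. We start from one fixed random string and repeat this step.

Now consider a probabilistic machine with oracle $R$, error at most $1/3$, and polynomial running time $\tau=\tau(n)\ge n$. Run it $k=\tau^2$ times on an input $x$ of length $n$ and take the majority. This uses a string of $k\tau$ coins. By Hoeffding's inequality, at most a $2^{-k/18}$ fraction of these strings lead to a wrong answer.

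The set of bad coin strings can be computed from $x$ and the number of non-random strings of length at most $\tau$, because this number determines all relevant oracle answers. So every bad string has complexity at most $k\tau-k/18+O(\tau)$, which is less than $k\tau$ for large $n$. Any element of $R$ of length $k\tau$ therefore gives the correct answer. \qed

\end{document}
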